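\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\keywords{Porous media; surface tension; large data; global solution; obstacle problem}
\subjclass[2020]{35R35, 35Q35, 76S05, 76D27}

\begin{document}

\title[Large global solutions of the Muskat problem]{Large global solutions of the one-phase Muskat problem with surface tension}
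\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the one-phase Muskat problem with gravity and surface tension is globally well-posed for a class of initial interfaces of arbitrarily large slope and amplitude, in every dimension. The interface has to be nearly flat only at scales below a local capillary length, with a tolerance that depends only on its Lipschitz constant and the dimension. In particular, every initial interface in $H^s$, $s>d/2+1$, however large, has a unique global solution once the surface tension is small enough. The solutions become smooth instantly and converge to a flat interface in the Lipschitz norm. Earlier global well-posedness results for this problem required small data.
\end{abstract}

\maketitle

\section{Introduction}

A liquid that moves through a porous medium under gravity obeys Darcy's law
\[
\frac{\mu}{\kappa}u+\nabla_{x,y}p=-\rho\mathfrak g\,e_{d+1},\qquad \Div_{x,y}u=0 .
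\]
The unknowns are the velocity $u$ and the pressure $p$. The positive constants $\mu,\kappa,\rho,\mathfrak g$ are the viscosity, permeability, density and gravity. In the one-phase Muskat problem the liquid fills the region $\Omega_f=\{y<f(x,t)\}$ below a moving graph $\Sigma_f=\{y=f(x,t)\}$, $x\in\R^d$, and the medium above it is dry. The interface is carried by the liquid. The pressure on it equals $\mathfrak sH(f)$, where $\mathfrak s\ge0$ is the surface tension coefficient and
\[
H(f)=-\Div\Big(\frac{\nabla f}{\sqrt{1+|\nabla f|^2}}\Big).
\]
After a change of the unit of time, the problem can be written with the Dirichlet--Neumann operator $G(f)$ as
\begin{equation}\label{eq:M}
\partial_tf=-G(f)\big(f+\sigma H(f)\big),\qquad f|_{t=0}=f_0,\qquad \sigma=\frac{\mathfrak s}{\rho\mathfrak g};
\end{equation}
see \cite{AMS,N,NP}.

For $\sigma=0$ there is a global theory for large graphs, although interfaces that are not graphs can splash \cite{CCFG}. Dong, Gancedo, and Nguyen \cite{DGN1,DGN2} proved global well-posedness for all periodic Lipschitz data when $d=1,2$. Schwab, Tu, and Turanova \cite{STT} constructed viscosity solutions in all dimensions. Alazard and Koch \cite{AK} reduced the problem to an obstacle problem, as Elliott and Janovsk\'y \cite{EJ} had done for bounded domains, and proved that all data in $H^s$, $s>d/2+1$, have global smooth solutions. Each of these results rests on the comparison principle.

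For $\sigma>0$ the equation is of third order, and the comparison principle is lost. Local classical solutions were constructed in \cite{C,ES}. Nguyen \cite{N} proved local well-posedness in $H^s$ for all $s>d/2+1$, and Flynn and Nguyen \cite{FN} justified the limit $\sigma\to0$ on a short time interval. Chen, Hu, and Nguyen \cite{CHN1,CHN2} treated two-phase problems at or near Lipschitz regularity. Self-similar solutions starting from nearly flat corners were found in \cite{AP,WY}.

Global classical solutions with surface tension have been obtained near spheres and planes; see \cite{C,CCS,CP,GGHPS,GHS}. For two fluids of equal viscosity in the plane, Lazar \cite{Laz} allows large slopes, provided that a critical norm is small. The closest earlier work is that of Dong and Kwon \cite{DK}. Using a Lyapunov functional of Alazard and Bresch \cite{AB}, they proved that \eqref{eq:M} is globally well-posed for data that are small in $H^s$, $s>d/2+1$. They left global well-posedness for large data as an open problem \cite[Remark 2.2]{DK}.

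We solve this problem in the regime where gravity dominates. Every datum in $H^s$ has a global solution for all sufficiently small $\sigma>0$ (Theorem \ref{thm:A}). This follows from a scale-invariant theorem that holds for every $\sigma>0$ (Theorem \ref{thm:B}). We attach to each point of a Lipschitz interface a \emph{capillary length}, below which surface tension is stronger than gravity. If the initial interface is nearly flat below this length, then the solution is global. At larger scales it can be any Lipschitz graph. As far as we know, these are the first global well-posedness results for \eqref{eq:M} with $\sigma>0$ and data far from equilibrium.

\subsubsection*{Idea of the proof}
Let $\sigma=1$ and $\tau=t^{1/3}$. We propagate the statement that at time $t$, when viewed at the scale $\tau$, the interface is $\alpha$-close to a plane in $C^{7/2}$ near each point. Here $\alpha$ is small, but the plane depends on the point and may be steep. There are three steps.

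First, this statement bounds the capillary velocity $G(f)H(f)$ by $C\alpha t^{-2/3}$, which is integrable at $t=0$. The flow without surface tension is a contraction in $L^\infty$. Hence $f$ stays within $C\alpha\tau$ of the solution $\bar f$ without surface tension for all time, with no Gronwall factor. Since the maximal slope of $\bar f$ does not increase, that of $f$ increases by at most $C\alpha$. This replaces the maximum principle.

Second, $\bar f$ is flat up to a large multiple of the scale $\tau$ (Proposition \ref{prop:flat}). The reason is a dichotomy in the frame that falls freely with the liquid. If the front has advanced much farther than $\tau$, then the obstacle problem has regularized it. If it has not, then the initial pressure nearby was small. In that case $\tau$ is at most a multiple of the capillary length, and the initial interface was already flat at this scale.

These two steps improve the bound at wavelengths much larger than $\tau$. Third, at shorter wavelengths we freeze the coefficients along a characteristic. The Rayleigh--Taylor coefficient has no uniform upper or lower bound in our setting. Positivity of the pressure shows, however, that the error made by freezing the gravity term is small relative to the damping which the same term provides (Proposition \ref{prop:freeze}).

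The obstacle formulation and its comparison properties are taken from \cite{AK,EJ}. The blow-up argument in the second step adapts methods of Caffarelli \cite{Caf} and of Athanasopoulos and Caffarelli \cite{AC}. Frozen coefficients and time-weighted H\"older norms were used for Muskat problems in \cite{CHN1,CHN2}.

\subsubsection*{Organization of the paper}
Section \ref{sec:main} states the results and Section \ref{sec:prelim} collects preliminary facts. Section \ref{sec:zero} concerns the flow without surface tension. In Section \ref{sec:freeze} we expand the Dirichlet--Neumann operator around a tangent plane. The main theorems are proved in Section \ref{sec:GWP}. Appendix \ref{app} contains a linear energy estimate.

\section{Notation and main results}\label{sec:main}

\subsection{Notation}
Let $d\ge1$ and $\mathcal O\in\{\R^d,\T^d\}$. Functions on a torus are regarded as periodic functions on $\R^d$. Sobolev spaces and the $L^2$ inner product $(\cdot,\cdot)$ are taken over $\mathcal O$, whereas $\pair{u,\varphi}=\int_{\R^d}u\varphi\,dx$. We write $\|\cdot\|_\infty$ for the supremum norm, $C^\gamma$ for the H\"older spaces of bounded functions, and $[\cdot]_{1/2}$ for the H\"older seminorm of order $1/2$. We set $\R^{d+1}_-=\R^d\times(-\infty,0)$, $B^-_\varrho=\{X\in\R^{d+1}_-:|X|<\varrho\}$, $\osc f=\sup f-\inf f$, and
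\begin{gather*}
D_h^2f(x)=f(x+h)-2f(x)+f(x-h),\\
Z^s(T)=C([0,T];H^s)\cap L^2(0,T;H^{s+3/2}).
\end{gather*}
The number $L\ge1$ is a bound for the initial slope. Unless stated otherwise, the constants $C,c>0$ depend only on $L$ and $d$.

Let $f$ be bounded and Lipschitz. We denote by $Q_f$ the harmonic function in $\Omega_f$ that vanishes on $\Sigma_f$ and for which $Q_f+y$ is bounded, and we extend it by zero. It is the pressure in the absence of surface tension. Its value at depth $r$ is
\[
q_f(x,r)=Q_f(x,f(x)-r).
\]
By Lemma \ref{lem:pressure} below, $r\mapsto rq_f(x,r)$ increases strictly from $0$ to $\infty$.

\begin{definition}
The \emph{capillary length} $\ell_f(x)>0$ is the depth at which this pressure equals the Laplace pressure of the same scale:
\[
q_f(x,\ell_f(x))=\frac{\sigma}{\ell_f(x)}.
\]
We say that $f$ is \emph{$\delta$-flat below the capillary length} if
\begin{equation}\label{eq:flat}
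|D_h^2f(x)|\le\delta|h|\qquad\text{for all }x\in\R^d\text{ and }|h|\le\ell_f(x).
\end{equation}
\end{definition}

For a horizontal interface, $\ell_f=\sqrt{\mathfrak s/(\rho\mathfrak g)}$ is the usual capillary length.

By a \emph{global regular solution} we mean a function $f\in C([0,\infty);L^2)\cap L^\infty(0,\infty;H^1)$ that belongs to $C^1((0,\infty);H^m)$ for every $m$, solves \eqref{eq:M} for $t>0$, and equals $f_0$ at $t=0$.

\subsection{Main results}
We begin with the statement in Sobolev spaces.

\begin{theorem}\label{thm:A}
Let $s>d/2+1$ and let $K>0$ be arbitrary. There exists $\sigma_0=\sigma_0(K,s,d)>0$ such that if
\[
\|f_0\|_{H^s}\le K\quad\text{and}\quad 0<\sigma\le\sigma_0,
\]
then \eqref{eq:M} has a unique global solution with $f\in Z^s(T)$ for all $T>0$. It is a global regular solution.
\end{theorem}

This is a consequence of the next theorem. Its constants do not depend on $\sigma$, on the amplitude of $f_0$, or on any Sobolev norm.

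\begin{theorem}\label{thm:B}
For every $L\ge1$ there exists $\eps_0=\eps_0(L,d)\in(0,1]$, and for every $\eps\in(0,\eps_0]$ there exists $\delta=\delta(\eps,L,d)>0$, such that the following holds. Let $\sigma>0$. Let $f_0\in H^1\cap W^{1,\infty}$ satisfy $\|\nabla f_0\|_\infty\le L$ and be $\delta$-flat below the capillary length. Then \eqref{eq:M} has exactly one global regular solution such that
\begin{equation}\label{eq:bounds}
\|\nabla f(t)\|_\infty\le L+\eps,\qquad \|\nabla^2f(t)\|_\infty\le\eps(\sigma t)^{-1/3}\qquad\text{for all }t>0.
\end{equation}
Moreover:
\begin{enumerate}
\item If $f_0\in H^s$ with $s>d/2+1$, then $f\in Z^s(T)$ for all $T>0$, and $f$ is the only solution in this class.
\item Any two solutions $f_1,f_2$ given by this theorem satisfy
\[
\sup_{0\le t\le T}\|f_1(t)-f_2(t)\|_{L^2}\le C\|f_1(0)-f_2(0)\|_{L^2}^{1/2},
\]
where $C$ depends on $T,\sigma,L,d$ and a bound for the $H^1$ norms of the data.
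\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item The capillary length tends to zero uniformly as $\sigma\to0$; see \eqref{eq:ell}. Hence Theorem \ref{thm:B} applies, for small $\sigma$, to every $f_0\in H^1\cap W^{1,\infty}$ with uniformly continuous gradient. By the same bound, every $f_0\in H^1\cap W^{1,\infty}$ satisfies the hypothesis after mollification at a scale $O(\sigma^b)$ as $\sigma\to0$, where $b=b(L,d)>0$.
\item For fixed $\sigma$ and any $g\in C_c^1(\R^d)$, the theorem applies to $\lambda g(\cdot/\lambda)$ for all large $\lambda$, by (i) and the scaling \eqref{eq:scaling}. These data have the same scale-invariant norms as $g$.
\item If $\|\nabla f_0\|_\infty\le\delta/2$, then \eqref{eq:flat} holds for every $\sigma$. So we recover the existence and uniqueness of the small solutions of \cite{DK}.
\item We make no claim about data that are far from flat below the capillary length. Examples are a sharp corner with a large jump in slope, and a fixed steep datum with large $\sigma$.
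\end{enumerate}
\end{remark}

The last result describes the solutions for large $t$ and for small $\sigma$. We write $\bar f$ for the solution with the same datum and $\sigma=0$, which is defined in Section \ref{sec:obstacle}.

\begin{theorem}\label{thm:C}
The solution in Theorem \ref{thm:B} satisfies
\[
\|f(t)-\bar f(t)\|_\infty\le\eps(\sigma t)^{1/3}\quad\text{for all }t>0,\qquad \lim_{t\to\infty}\|f(t)-f_\infty\|_{W^{1,\infty}}=0,
\]
where $f_\infty=0$ on $\R^d$ and $f_\infty$ is the mean of $f_0$ on $\T^d$.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

We use the maximum principle in its Phragm\'en--Lindel\"of form. If a subharmonic function on an open subset of a half-space is bounded above and has nonpositive boundary values, then it is nonpositive.

\subsection{Dirichlet--Neumann operator}
Let $\phi$ be the bounded harmonic function in $\Omega_f$ with $\phi(x,f(x))=g(x)$, and let $(V,B)$ be the trace of $(\nabla_x\phi,\partial_y\phi)$ on $\Sigma_f$. Then
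\[
G(f)g=B-\nabla f\cdot V.
\]
If $f,g\in H^s$ with $s>d/2+1$, a truncation argument shows that the variational solution is bounded, so this agrees with the usual definition. The map $(f,g)\mapsto G(f)g$ is continuous from $H^s\times H^s$ to $H^{s-1}$; see \cite{ABZ,NP}.

The function $v(x,z)=\phi(x,f(x)+z)$ on $\R^{d+1}_-$ satisfies
\begin{equation}\label{eq:flatten}
\Div_{x,z}(A(\nabla f)\nabla v)=A(\nabla f):\nabla^2v-\Delta f\,\partial_zv=0,\qquad
A(p)=\begin{bmatrix}I&-p\\-p^T&1+|p|^2\end{bmatrix},
\end{equation}
and $G(f)g=e_{d+1}\cdot A(\nabla f)\nabla v|_{z=0}$. Here and below, the gradient of a function on $\R^{d+1}_-$ is taken in $(x,z)$. The maximum principle and the local Schauder estimates \cite[Chapters 6 and 8]{GT} give, for noninteger $\gamma>1$,
\begin{equation}\label{eq:schauder}
\|v\|_{C^\gamma(\R^{d+1}_-)}\le C\big(\gamma,d,\|\nabla f\|_{C^{\gamma-1}}\big)\|g\|_{C^\gamma}.
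\end{equation}

The following local result is due to Nguyen \cite[Theorem 1.2, Remark 1.4, Proposition 3.3]{N}.

\begin{proposition}\label{prop:local}
Let $\sigma>0$, $s>d/2+1$ and $K>0$. There exist $T,K'>0$ such that for $\|f_0\|_{H^s}\le K$, the problem \eqref{eq:M} has a solution with $\|f\|_{Z^s(T)}\le K'$. Solutions in $Z^s$ are unique, and the map $f_0\mapsto f$ is Lipschitz from this ball to $Z^s(T)$.
\end{proposition}

We call a solution on an interval $I$ \emph{classical} if it belongs to $C(I;H^s)$ for some $s>d/2+5$. It then belongs to $C^1(I;H^{s-3})$.

Let $M(p)=(1+|p|^2)^{-3/2}\big((1+|p|^2)I-p\otimes p\big)$, so that $H(f)=-M(\nabla f):\nabla^2f$. The derivative of $f\mapsto G(f)g$ in the direction $u$ is $-G(f)(Bu)-\Div(Vu)$; see \cite{AMS,Lan}. Hence, for $R>0$, the derivative of $f\mapsto-G(f)(R^2f+H(f))$ is
\begin{equation}\label{eq:lin}
\mathcal L_{f,R}\,u=G(f)\big(\Div(M(\nabla f)\nabla u)+(B-R^2)u\big)+\Div(Vu),
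\end{equation}
where $(V,B)$ corresponds to $g=R^2f+H(f)$. The next inequality is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:garding}
Let $m\ge0$ be an integer, $0<R\le1$, and let $\mathcal O$ be $\R^d$ or a torus of any period. Let $f\in H^s$, $s>d/2+5$, have bounded derivatives of all orders, with $R^2\|f\|_\infty+\|\nabla f\|_{C^{m+6}}\le K$. Then
\[
(\mathcal L_{f,R}\,u,u)_{H^m}\le-c\|u\|_{H^{m+3/2}}^2+C\|u\|_{L^2}^2\qquad\text{for all }u\in H^{m+3/2},
\]
where $c,C>0$ depend only on $K,m,d$.
\end{lemma}

\subsection{The pressure and the capillary length}
If $\phi$ is the bounded harmonic extension of $f$ itself, then $Q_f=\phi-y$. For $f\in C^2$, the Rayleigh--Taylor coefficient $a_f(x)=-\partial_yQ_f(x,f(x))$ is positive by Hopf's lemma, and
\begin{equation}\label{eq:RT}
1-G(f)f=(1+|\nabla f|^2)a_f .
\end{equation}

\begin{lemma}\label{lem:pressure}
Let $f,g$ be bounded and $L$-Lipschitz. Put $N=(d+1)(1+L^2)$ and $b=1/(N+1)$.
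\begin{enumerate}
\item $Q_f$ is positive in $\Omega_f$ and nonincreasing in $y$. If $f\le g$, then $Q_f\le Q_g$. In particular, $(\inf f-y)_+\le Q_f\le(\sup f-y)_+$.
\item For all $x,x'\in\R^d$ and $r,r'>0$,
\[
q_f(x',r')\le e^N\Big(1+\frac{|x-x'|+r'}{r}\Big)^Nq_f(x,r).
\]
\item We have $\|\ell_f-\ell_g\|_\infty\le2\|f-g\|_\infty$, $\inf\ell_f>0$, and
\begin{equation}\label{eq:ell}
\ell_f\le C\big(\sigma^{1/2}+\sigma^b(\osc f)^{1-2b}\big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply the maximum principle to $-Q_f$ and to $Q_f-Q_g$ in $\Omega_f$. Monotonicity in $y$ follows because $Q_{f+k}(x,y)=Q_f(x,y-k)$ for constant $k$.

(ii) The ball of radius $r(1+L^2)^{-1/2}$ about $(x,f(x)-r)$ lies in $\Omega_f$. The gradient estimate for positive harmonic functions therefore gives
\begin{equation}\label{eq:harnack}
|\partial_r\log q_f|\le N/r,\qquad|\nabla_x\log q_f|\le N/r .
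\end{equation}
With $R=r+r'+|x-x'|$ we obtain $q_f(x',r')\le q_f(x',R)\le e^Nq_f(x,R)\le e^N(R/r)^Nq_f(x,r)$.

(iii) Let $k=\|f-g\|_\infty$. By (i), $q_f(x,r)\le q_g(x,r+2k)$. Hence $\ell_g\le\ell_f+2k$, and we may exchange $f$ and $g$. Also by (i), $|q_f(x,r)-r|\le\osc f$. Thus $\ell=\ell_f(x)$ satisfies $\ell(\ell+\osc f)\ge\sigma$, which is a uniform lower bound. For $R=\ell+2\osc f$ we have $q_f(x,R)\ge R/2$, so \eqref{eq:harnack} gives $\sigma\ge\ell(\ell/R)^NR/2$. That is, $\ell^{N+1}\le2\sigma(\ell+2\osc f)^{N-1}$. Considering the cases $\ell\ge\osc f$ and $\ell<\osc f$ gives \eqref{eq:ell}.
\end{proof}

\begin{lemma}\label{lem:mollify}
Let $f$ be bounded, $L$-Lipschitz, and $\delta$-flat below the capillary length. Let $f^j$ be its convolution with a nonnegative mollifier supported in $\{|x|\le1/j\}$. For large $j$, $f^j$ is $2\delta$-flat below its own capillary length.
\end{lemma}

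\begin{proof}
Put $c_j=2L/j$. We apply Lemma \ref{lem:pressure}(iii) to $f^j$ and to translates of $f$. This gives $\ell_{f^j}\le\ell_f+c_j$, and $\ell_f(x')\ge\ell_f(x)-c_j$ for $|x-x'|\le1/j$. Hence $|D_h^2f^j(x)|\le\delta|h|$ when $|h|\le\ell_f(x)-c_j$. If $\ell_f(x)-c_j<|h|\le\ell_{f^j}(x)$, we reduce to this case by shortening $h$ by at most $2c_j$. This changes $D_h^2f^j(x)$ by at most $4Lc_j$, which is less than $\delta|h|$ for large $j$ because $\inf\ell_f>0$.
\end{proof}

We also use a standard consequence of the boundary Harnack inequality; see \cite{AK} and \cite[Chapter 11]{CS}.

\begin{lemma}\label{lem:martin}
Let $k:\R^d\to\R$ be Lipschitz, possibly unbounded. Any two nonnegative harmonic functions in $\Omega_k$ that vanish continuously on $\Sigma_k$ are linearly dependent.
\end{lemma}

The transformation
\begin{equation}\label{eq:scaling}
f(x,t)\mapsto\lambda^{-1}f(\lambda x,\lambda t),\qquad\sigma\mapsto\lambda^{-2}\sigma
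\end{equation}
preserves \eqref{eq:M} and replaces $\ell_f$ by $\lambda^{-1}\ell_f(\lambda\,\cdot)$. It also preserves \eqref{eq:flat} and \eqref{eq:bounds}. \emph{From now on we take $\sigma=1$}, except in the proof of Theorem \ref{thm:A}, and we allow tori of any period.

\subsection{Littlewood--Paley projections}
Fix a smooth radial function $\chi$ supported in $\{1/2\le|\xi|\le2\}$ with $\sum_{r\in2^{\mathbb Z}}\chi(r\xi)=1$ for $\xi\ne0$. We index the projections by wavelength, $P_r=\chi(rD)$. The kernel $\check\chi$ is even and has mean zero, so
\begin{equation}\label{eq:LPdiff}
P_rf(x)=\frac12\int_{\R^d}\check\chi(h)\,D^2_{rh}f(x)\,dh .
\end{equation}
We measure the distance of a graph from its tangent planes at scale $R$ by
\[
\beta_R(f)=R\|\nabla^2f\|_\infty+R^2\|\nabla^3f\|_\infty+R^{5/2}[\nabla^3f]_{1/2}.
\]
Note that $\beta_R\le\beta_{R'}\le(R'/R)^{5/2}\beta_R$ for $R\le R'$. For bounded $f$, Bernstein's inequality and the dyadic characterization of H\"older spaces \cite{BCD} give
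\begin{equation}\label{eq:LPbeta}
\beta_R(f)\le C\sup_{r\in2^{\mathbb Z}}\frac{\|P_rf\|_\infty}{R\,\omega(r/R)},\qquad\omega(r)=\min\{r^{7/2},r^{3/2}\}.
\end{equation}

\section{The flow without surface tension}\label{sec:zero}

In this section $f_0$ is bounded and $L$-Lipschitz, and $F=\mathbf 1_{\{y\ge f_0(x)\}}$.

\subsection{The obstacle problem}\label{sec:obstacle}
When $\sigma=0$, the domain below the graph of $f+t$ expands, and the time integral of its pressure solves an obstacle problem. The facts in this subsection are essentially contained in \cite{AK}. We include the short proofs.

Fix $t>0$. We call a continuous function $u\ge0$ on $\R^{d+1}$ \emph{admissible} if it vanishes on a half-space $\{y\ge y_0\}$ and $u-t(-y)_+$ is bounded.

\begin{lemma}\label{lem:comparison}
Let $u,v$ be admissible. If $\Delta u\ge F$ in $\{u>0\}$ and $\Delta v\le F$ in $\R^{d+1}$ in the sense of distributions, then $u\le v$.
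\end{lemma}

\begin{proof}
The open set $\{u>v\}$ lies in $\{u>0\}$, hence in a half-space. On this set $u-v$ is bounded and subharmonic, with zero boundary values. So the set is empty.
\end{proof}

\begin{proposition}\label{prop:obstacle}
There is a unique admissible $w\in\bigcap_{p<\infty}W^{2,p}_{\rm loc}$ with $\Delta w=F\mathbf 1_{\{w>0\}}$. It satisfies
\begin{equation}\label{eq:wprops}
w\ge tQ_{f_0},\qquad\partial_ew\le0\quad\text{for }e\in\Gamma:=\{(e',e_y):e_y\ge L|e'|\}.
\end{equation}
There is an $L$-Lipschitz function $\bar f(\cdot,t)\ge f_0-t$ such that
\[
\{w>0\}=\{y<\bar f(x,t)+t\}.
\]
The map $f_0\mapsto\bar f(\cdot,t)$ is a contraction in $L^\infty$.
\end{proposition}

\begin{proof}
Let $W_k(y)=\int_0^t(k+t'-y)_+\,dt'$, so that $W_k''=\mathbf 1_{(k,k+t)}$. In a large ball, minimize $\int(\frac12|\nabla w|^2+Fw)$ over all $w\ge0$ with boundary values $W_{\sup f_0}$. The minimizer belongs to $W^{2,p}$ for all $p<\infty$ and solves the equation \cite[Chapter IV]{KS}. The proof of Lemma \ref{lem:comparison} gives $W_{\inf f_0}\le w\le W_{\sup f_0}$ in the ball. As the radius tends to infinity, a subsequence converges in $C^1_{\rm loc}$ and weakly in $W^{2,p}_{\rm loc}$. The limit is admissible. It satisfies $\Delta w=F$ in $\{w>0\}$ and $\Delta w=0$ almost everywhere in $\{w=0\}$.

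Uniqueness follows from Lemma \ref{lem:comparison}. So does \eqref{eq:wprops}, if we take $u=tQ_{f_0}$ and $u=w(\cdot+e)$ and note that $F(\cdot+e)\ge F$ for $e\in\Gamma$. Consequently $\{w>0\}$ contains $\Omega_{f_0}$ and is the subgraph of an $L$-Lipschitz function. Finally, by Lemma \ref{lem:comparison} the map $f_0\mapsto\bar f(\cdot,t)$ preserves order and commutes with the addition of constants. It is therefore a contraction.
\end{proof}

\subsection{Comparison with approximate solutions}
The next proposition lets us treat surface tension as a force. With $\mathcal R=0$, it also shows that $\bar f$ agrees with any smooth solution of the problem without surface tension.

\begin{proposition}\label{prop:shadow}
Let $f\in C([0,T];C^2)\cap C^1([0,T];L^\infty)$ satisfy $f(0)=f_0$ and
\[
\|\partial_tf(t)+G(f(t))f(t)\|_\infty\le\mathcal R(t),\qquad\mathcal R\in L^1(0,T).
\]
Then $\|f(t)-\bar f(t)\|_\infty\le E(t):=\int_0^t\mathcal R(t')\,dt'$ for $0<t\le T$.
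\end{proposition}

\begin{proof}
Put $k^\pm=f+t\pm E$ and $\mathcal V=1-G(f)f$. By \eqref{eq:RT} we have $\mathcal V\ge0$, and by hypothesis $\partial_tk^-\le\mathcal V\le\partial_tk^+$. Fix $t$ and set
\[
w^\pm=\int_0^tQ_{k^\pm(t')}\,dt'.
\]
These functions are admissible by Lemma \ref{lem:pressure}(i). Each $Q_{k^\pm(t')}$ is a vertical translate of $Q_{f(t')}$. So for $0\le\zeta\in C_c^\infty(\R^{d+1})$, Green's formula gives
\[
\int w^\pm\Delta\zeta=\int_{\R^d}\int_0^t\mathcal V(x,t')\,\zeta(x,k^\pm(x,t'))\,dt'\,dx .
\]

For $w^+$, the inner integral is at most
\[
\int_0^t\partial_tk^+\,\zeta(x,k^+)\,dt'=\int_{f_0(x)}^{k^+(x,t)}\zeta(x,y)\,dy .
\]
Thus $\Delta w^+\le F$, and $w\le w^+$ by Lemma \ref{lem:comparison}. Since $k^+$ is nondecreasing in time, $w^+$ vanishes for $y\ge k^+(x,t)$. Hence $\bar f(t)+t\le k^+(t)$.

For $w^-$, let $k^*(x)=\max_{0\le t'\le t}k^-(x,t')$. We restrict the inner integral to the times before this maximum is attained, and then use $\mathcal V\ge\partial_tk^-$. This bounds it below by $\int_{f_0(x)}^{k^*(x)}\zeta(x,y)\,dy$. Thus $\Delta w^-\ge F$ in $\{y<k^*(x)\}=\{w^->0\}$. By Lemma \ref{lem:comparison}, $w^-\le w$, and so $k^-(t)\le k^*\le\bar f(t)+t$.
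\end{proof}

\subsection{Propagation of flatness}
This is the step in which the capillary length enters.

\begin{proposition}\label{prop:flat}
For every $\eta\in(0,1)$ there exists $\delta=\delta(\eta,L,d)>0$ with the following property. If $t>0$ and
\[
|D_h^2f_0(x)|\le\delta|h|\qquad\text{for all }x\text{ and }|h|\le\min\{\ell_{f_0}(x),t^{1/3}\},
\]
then
\[
|D_h^2\bar f(x,t)|\le\eta|h|\qquad\text{for all }x\text{ and }|h|\le\eta^{-1}t^{1/3}.
\]
\end{proposition}

\begin{proof}
Suppose not. Then there are data $f_0^j$ and times $t_j$ that satisfy the hypothesis with $\delta_j\to0$, while the conclusion fails at some $x_j,h_j$. Put $r_j=|h_j|$, so that $0<r_j\le\eta^{-1}t_j^{1/3}$. After a translation in $\R^{d+1}$ we have $x_j=0$ and $\bar f^j(0,t_j)+t_j=0$. Let $w^j$ solve the corresponding obstacle problem, and set
\[
g_j(x)=\frac{f_0^j(r_jx)}{r_j},\qquad k_j(x)=\frac{\bar f^j(r_jx,t_j)+t_j}{r_j},\qquad w_j(X)=\frac{w^j(r_jX)}{r_j^2}.
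\]
The functions $g_j\le k_j$ are $L$-Lipschitz, $k_j(0)=0$, and $\Delta w_j=\mathbf 1_{\{g_j<y<k_j\}}$. Since $w_j\ge0$ and $w_j(0)=0$, Harnack's inequality gives
\begin{equation}\label{eq:quadratic}
w_j(X)\le C|X|^2\qquad\text{in }\R^{d+1}.
\end{equation}
Along a subsequence, $w_j\to w_\infty$ in $C^1_{\rm loc}$, $k_j\to k$ locally uniformly, and $h_j/r_j\to h$. Then $|D_h^2k(0)|\ge\eta$, so $k$ is not affine. We may also assume that either $g_j\to-\infty$ or $g_j\to g$ locally uniformly, where $g\le k$ is $L$-Lipschitz.

\smallskip\noindent\emph{Step 1. In the second case, $g$ is affine.}
Let $x$ range over a compact set. By the first inequality in \eqref{eq:wprops} and by \eqref{eq:quadratic},
\[
r_j\varrho\;q_{f_0^j}(r_jx,r_j\varrho)\le\frac{r_j^3}{t_j}\,\varrho\;w_j(x,g_j(x)-\varrho)\le C\eta^{-3}\varrho\,\big(|x|+|g_j(x)|+\varrho\big)^2 .
\]
We can choose $\varrho\in(0,\eta]$, independent of $j$ and $x$, so that the right side is at most $1$. Then $r_j\varrho\le\min\{\ell_{f_0^j}(r_jx),t_j^{1/3}\}$. The hypothesis now gives $|D^2_{h'}g_j(x)|\le\delta_j|h'|$ for $|h'|\le\varrho$. In the limit $D^2_{h'}g(x)=0$ for these $x$ and $h'$. Hence the distributional Hessian of $g$ vanishes.

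\smallskip\noindent\emph{Step 2. In both cases, $k$ is affine.}
Put $U=w_\infty$ in the first case and
\[
U(X)=w_\infty(X)+\tfrac12\dist\big(X,\{y\ge g(x)\}\big)^2
\]
in the second. In both cases $U\in C^1(\R^{d+1})$ and
\[
\Delta U=\mathbf 1_{\Omega_k},\qquad U=0\text{ outside }\Omega_k,\qquad\partial_eU\le0\text{ for }e\in\Gamma .
\]
For $e\in\Gamma$, the function $-\partial_eU$ is nonnegative and harmonic in $\Omega_k$, and it vanishes on $\Sigma_k$. Also $\partial_yU\not\equiv0$, since $U\not\equiv0$. By Lemma \ref{lem:martin}, $\partial_eU$ is a constant multiple of $\partial_yU$. As $\Gamma$ spans $\R^{d+1}$, we get $\nabla_xU=-p\,\partial_yU$ for some $p\in\R^d$. Thus $U$, and with it $\mathbf 1_{\Omega_k}$, is a function of $y-p\cdot x$. This forces $k(x)=p\cdot x$, a contradiction.
\end{proof}

\section{Expansion of the Dirichlet--Neumann operator around a tangent plane}\label{sec:freeze}

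In this section $f$ is bounded and $\|\nabla f\|_\infty\le L+1$. The exponent $N$ is that of Lemma \ref{lem:pressure} for the slope $L+1$. For $|p|\le L+1$ we set
\[
\lambda_p(\xi)=\sqrt{(1+|p|^2)|\xi|^2-(p\cdot\xi)^2},\qquad m_p(\xi)=\lambda_p(\xi)\,M(p)\xi\cdot\xi=\frac{\lambda_p(\xi)^3}{(1+|p|^2)^{3/2}}.
\]
These symbols are even, and they are comparable to $|\xi|$ and $|\xi|^3$.

\subsection{Localized test functions}
A \emph{test function at $(x_0,r)$} is a function $\varphi(x)=r^{-d}\psi((x-x_0)/r)$, where $\psi$ is real and $\hat\psi$ is smooth and supported in $\{1/2\le|\xi|\le2\}$. We write $|\varphi|_n=\|\hat\psi\|_{C^n}$.

Let $x_0=0$ and $r\le1$, and put $p=\nabla f(0)$, $A=A(\nabla f)$, $A_0=A(p)$. Extend $\varphi$ to $\R^{d+1}_-$ by
\[
\Phi(\cdot,z)=e^{z\nu(D)}\varphi,\qquad\nu(\xi)=\frac{\lambda_p(\xi)+ip\cdot\xi}{1+|p|^2}.
\]
Then $\Div(A_0\nabla\Phi)=0$ and $e_{d+1}\cdot A_0\nabla\Phi|_{z=0}=\lambda_p(D)\varphi$. Integration by parts in $\xi$ gives, for every $n$,
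\begin{equation}\label{eq:decay}
|\nabla\Phi(X)|\le\frac{C_n|\varphi|_n}{r^{d+1}(1+|X|/r)^{n}},\qquad
|\varphi(x)|+r|\lambda_p(D)\varphi(x)|\le\frac{C_n|\varphi|_n}{r^{d}(1+|x|/r)^{n}}.
\end{equation}
For every Lipschitz function $v$ on $\R^{d+1}_-$ we therefore have
\begin{equation}\label{eq:green0}
\int A_0\nabla v\cdot\nabla\Phi=\pair{v|_{z=0},\lambda_p(D)\varphi}.
\end{equation}
If in addition $v$ is $C^1$ up to the boundary and $\Div(A\nabla v)=0$, then
\begin{equation}\label{eq:green}
\pair{e_{d+1}\cdot A\nabla v|_{z=0},\varphi}=\pair{v|_{z=0},\lambda_p(D)\varphi}+\int(A-A_0)\nabla v\cdot\nabla\Phi .
\end{equation}
In particular, let $v_H$ be the bounded solution of \eqref{eq:flatten} with trace $H(f)$. Then
\begin{equation}\label{eq:greenH}
\begin{aligned}
\pair{G(f)H(f),\varphi}-\pair{f,m_p(D)\varphi}={}&-\pair{(M(\nabla f)-M(p)):\nabla^2f,\lambda_p(D)\varphi}\\
&+\int(A-A_0)\nabla v_H\cdot\nabla\Phi .
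\end{aligned}
\end{equation}

We say that a function $Y$ on $\R^d$ or $\R^{d+1}_-$ has an \emph{expansion of order $\gamma$ and size $S$} if there is a polynomial $\Pi$ with
\[
|Y(X)-\Pi(X)|\le S|X|^\gamma(1+|X|)^J.
\]
The exponent $J$ will always be bounded in terms of $\gamma,L,d$. By Taylor's theorem, there is such an expansion of size $CS$ if $\|Y\|_{C^\gamma(B_\varrho^-)}\le S\varrho^J$ for all $\varrho\ge1$. The functions $\varphi$, $\lambda_p(D)\varphi$ and $\nabla\Phi(\cdot,z)$ annihilate polynomials. So if $n\ge\gamma+J+d+2$, then \eqref{eq:decay} gives
\begin{equation}\label{eq:cancel}
\Big|\int Y\cdot\nabla\Phi\Big|\le C_nSr^\gamma|\varphi|_n,\qquad
|\pair{Y,\varphi}|+r|\pair{Y,\lambda_p(D)\varphi}|\le C_nSr^\gamma|\varphi|_n,
\end{equation}
for $Y$ defined on $\R^{d+1}_-$ and on $\R^d$, respectively.

\subsection{Estimates on the remainders}
The important feature of \eqref{eq:grav} below is that the error is proportional to the Rayleigh--Taylor coefficient, with no dependence on the amplitude of $f$.

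\begin{proposition}\label{prop:freeze}
Suppose that $\beta_R(f)\le\beta\le1$. Then
\begin{equation}\label{eq:capvel}
\|G(f)H(f)\|_\infty\le C\beta R^{-2}.
\end{equation}
Moreover, there exists $n=n(L,d)$, and for every $\vartheta>0$ there exists $\beta_*=\beta_*(\vartheta,L,d)\in(0,1]$, such that the following holds if $\beta\le\beta_*$. Let $\varphi$ be a test function at $(x_0,r)$ with $r\le R$, and put $p=\nabla f(x_0)$, $a=a_f(x_0)$, $S=\vartheta\beta R(r/R)^{7/2}$. Then
\begin{align}
\big|\pair{G(f)H(f),\varphi}-\pair{f,m_p(D)\varphi}\big|&\le S\,r^{-3}\,|\varphi|_n,\label{eq:cap}\\
\big|\pair{G(f)f,\varphi}-a\pair{f,\lambda_p(D)\varphi+p\cdot\nabla\varphi}\big|&\le S\,ar^{-1}\,|\varphi|_n.\label{eq:grav}
\end{align}
\end{proposition}

\begin{proof}
Each of the three estimates is invariant under $f\mapsto R^{-1}f(x_0+R\,\cdot)$, which leaves $p$ and $a$ unchanged. So let $R=1$ and $x_0=0$. For $\varrho\ge1$,
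\begin{equation}\label{eq:coeff}
\|\nabla f-p\|_{C^{5/2}(B_\varrho^-)}+\|A-A_0\|_{C^{5/2}(B_\varrho^-)}+\|M(\nabla f)-M(p)\|_{C^{5/2}(B_\varrho^-)}\le C\beta\varrho .
\end{equation}

\smallskip\noindent\emph{Step 1. The capillary term.}
Since $\|H(f)\|_{C^{3/2}}\le C\beta$, \eqref{eq:schauder} gives $\|v_H\|_{C^{3/2}}\le C\beta$. This proves \eqref{eq:capvel}. By \eqref{eq:coeff}, the functions $(M(\nabla f)-M(p)):\nabla^2f$ and $(A-A_0)\nabla v_H$ have expansions of size $C\beta^2$ and of orders $3/2$ and $1/2$, respectively. By \eqref{eq:greenH} and \eqref{eq:cancel}, the left side of \eqref{eq:cap} is at most $C\beta^2r^{1/2}|\varphi|_n$. This proves \eqref{eq:cap} if $C\beta_*\le\vartheta$.

\smallskip\noindent\emph{Step 2. The normalized pressure is almost linear.}
Let $v(x,z)=q_f(x,-z)$ and $\tilde v=v/a+z$. We claim that
\begin{equation}\label{eq:claim}
\kappa(f):=\sup_{\varrho\ge1}\varrho^{-N-1}\|\tilde v\|_{C^{7/2}(B_\varrho^-)}\to0\qquad\text{as }\beta\to0,\text{ uniformly in }f.
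\end{equation}
Take any sequence $f_j$ with $\beta_1(f_j)\to0$. It suffices to show that $\kappa(f_j)\to0$ along a subsequence, so we may assume $\nabla f_j(0)\to p_\infty$. The functions $u_j=v_j/v_j(0,-1)$ solve \eqref{eq:flatten} and vanish at $z=0$. By Lemma \ref{lem:pressure}(ii), $0\le u_j\le C(1+|X|)^N$. The coefficients of the equation in nondivergence form are bounded in $C^{3/2}$. Hence the local Schauder estimates give
\[
\|u_j\|_{C^{7/2}(B_\varrho^-)}\le C\varrho^N\qquad\text{for }\varrho\ge1.
\]
A subsequence converges in $C^3$ on bounded sets to a nonnegative solution of $A(p_\infty):\nabla^2u=0$. The limit vanishes at $z=0$ and equals $1$ at $(0,-1)$. By Lemma \ref{lem:martin} with $k(x)=p_\infty\cdot x$, it is $-z$.

It follows that $a_j/v_j(0,-1)=-\partial_zu_j(0)\to1$. Therefore $\tilde v_j\to0$ locally uniformly, and $\|\tilde v_j\|_{C^{7/2}(B_\varrho^-)}\le C\varrho^N$ for large $j$. Now $\tilde v_j$ vanishes at $z=0$ and solves \eqref{eq:flatten} with right side $-\Delta f_j$, which tends to zero in $C^{3/2}$. By the Schauder estimates again, $\tilde v_j\to0$ in $C^{7/2}(B_\varrho^-)$ for each $\varrho$. Together with the growth bound, this proves \eqref{eq:claim}.

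\smallskip\noindent\emph{Step 3. The gravity term.}
We have $G(f)f-1=e_{d+1}\cdot A\nabla v|_{z=0}$ and $v=a(\tilde v-z)$. Since $v$ vanishes at $z=0$ and $\varphi$ has mean zero, \eqref{eq:green} gives
\[
\pair{G(f)f,\varphi}=a\int(A-A_0)\nabla\tilde v\cdot\nabla\Phi-a\int(A-A_0)e_{d+1}\cdot\nabla\Phi .
\]
Put $u(x)=f(x)-p\cdot x$. A direct computation shows that
\[
-(A-A_0)e_{d+1}=A_0(\nabla u,0)-\big(p\cdot\nabla u+|\nabla u|^2\big)e_{d+1}.
\]
We apply \eqref{eq:green0} to the first term on the right and integrate the second in $z$. This yields the identity
\[
\pair{G(f)f,\varphi}-a\pair{f,\lambda_p(D)\varphi+p\cdot\nabla\varphi}
=a\int(A-A_0)\nabla\tilde v\cdot\nabla\Phi-a\pair{|\nabla u|^2,\varphi}.
\]
By \eqref{eq:coeff}, the functions $(A-A_0)\nabla\tilde v$ and $|\nabla u|^2$ have expansions of order $5/2$ and of sizes $C\beta\kappa(f)$ and $C\beta^2$. By \eqref{eq:cancel}, the right side is bounded in absolute value by $Ca\beta(\kappa(f)+\beta)r^{5/2}|\varphi|_n$. Now \eqref{eq:grav} follows from \eqref{eq:claim}.
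\end{proof}

\subsection{Estimates along characteristics}

\begin{lemma}\label{lem:duhamel}
Let $f\in C^1([t_1,t_0];L^\infty)$, $r\in2^{\mathbb Z}$, and $n\ge d+1$. Let $a(t)\ge0$ and $p(t)$ be continuous with $|p(t)|\le L+1$, and let $\dot x(t)=-a(t)p(t)$. Put $\Lambda(t)=a(t)r^{-1}+r^{-3}$. Suppose that
\[
\big|\pair{\partial_tf,\varphi}+\pair{f,(a\lambda_p+m_p)(D)\varphi+ap\cdot\nabla\varphi}\big|\le S\Lambda(t)|\varphi|_n
\]
for every $t$ and every test function $\varphi$ at $(x(t),r)$. Then
\[
|P_rf(x(t_0),t_0)|\le C_ne^{-c(t_0-t_1)/r^3}\|P_rf(t_1)\|_\infty+C_nS .
\]
\end{lemma}

\begin{proof}
Put $\Theta(t)=\int_t^{t_0}\Lambda\,dt'$ and
\[
E_t(\xi)=\exp\Big(-\int_t^{t_0}(a\lambda_p+m_p)(\xi/r)\,dt'\Big).
\]
On $\{1/4\le|\xi|\le4\}$ the integral in the exponent is at least $2c\Theta(t)$, and its derivatives up to order $n$ are bounded by $C_n\Theta(t)$. So the $C^n$ norm of $E_t$ on this annulus is at most $C_ne^{-c\Theta(t)}$.

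Let $\varphi_t$ be the test function at $(x(t),r)$ with $\hat\psi=\chi E_t$. It solves
\[
\partial_t\varphi_t=(a\lambda_p+m_p)(D)\varphi_t+ap\cdot\nabla\varphi_t.
\]
Hence $|\frac d{dt}\pair{f,\varphi_t}|\le C_nS\Lambda e^{-c\Theta}$, and the time integral of this bound is at most $C_nS$. At the endpoints,
\[
\pair{f(t_0),\varphi_{t_0}}=P_rf(x(t_0),t_0),\qquad\pair{f(t_1),\varphi_{t_1}}=\big((\tilde\chi E_{t_1})(rD)P_rf(t_1)\big)(x(t_1)),
\]
where $\tilde\chi$ is a radial cutoff supported in the annulus with $\tilde\chi\chi=\chi$. The kernel of $(\tilde\chi E_{t_1})(rD)$ has $L^1$ norm at most $C_ne^{-c\Theta(t_1)}$, and $\Theta(t_1)\ge(t_0-t_1)/r^3$.
\end{proof}

As a first application, we show that a bound in $C^{7/2}$ controls all higher derivatives.

\begin{lemma}\label{lem:smooth}
Let $0<R\le1$. Let $f$ be a classical solution on $[t_0-R^3,t_0]$ with $R\|f\|_\infty\le1$, $\|\nabla f\|_\infty\le L+1$ and $\beta_R(f)\le1$ on this interval. Then $\|\nabla^kf(t_0)\|_\infty\le C(k,L,d)R^{1-k}$ for all $k\ge1$.
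\end{lemma}

\begin{proof}
Replace $f$ by $R^{-1}f(Rx,t_0+R^3(t-1))$. Then $\partial_tf=-G(f)(R^2f+H(f))$ on $[0,1]$, with $R^2\|f\|_\infty\le1$ and $\|\nabla f\|_{C^{5/2}}\le C$. Let $\gamma\in\{\frac72,\frac92,\dots\}$ and $0\le t_1<t_2<1$. By induction, it suffices to show that a bound for $\nabla f$ in $C^{\gamma-1}$ on $[t_1,1]$ implies a bound in $C^\gamma$ on $[t_2,1]$. Below, constants may also depend on $\gamma$, $t_2-t_1$, and the assumed bound.

By \eqref{eq:schauder}, $\nabla v_H$ is bounded in $C^{\gamma-3}$ and $R^2G(f)f$ is bounded in $C^{\gamma-1}$. Suppose that $Y_1\in C^{\gamma'+1}$ vanishes at the origin and that $Y_2\in C^{\gamma'}$. With $\Pi_1,\Pi_2$ their Taylor polynomials,
\[
Y_1Y_2-\Pi_1\Pi_2=(Y_1-\Pi_1)\Pi_2+Y_1(Y_2-\Pi_2),
\]
so $Y_1Y_2$ has an expansion of order $\gamma'+1$. Thus $(M(\nabla f)-M(p)):\nabla^2f$ and $(A-A_0)\nabla v_H$ have expansions of orders $\gamma-1$ and $\gamma-2$. By \eqref{eq:greenH}, \eqref{eq:cancel} and translation invariance,
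\[
\big|\pair{\partial_tf,\varphi}+\pair{f,m_p(D)\varphi}\big|\le Cr^{\gamma-2}|\varphi|_n,\qquad p=\nabla f(x_0,t),
\]
for all test functions at $(x_0,r)$ with $r\le1$, where $n=n(\gamma,d)$. Lemma \ref{lem:duhamel} with $a=0$ gives
\[
\|P_rf(t)\|_\infty\le Cre^{-c(t_2-t_1)/r^3}+Cr^{\gamma+1}\le Cr^{\gamma+1}
\]
for $t\in[t_2,1]$ and $r\le1$. This is the required bound.
\end{proof}

\section{Global well-posedness for large data}\label{sec:GWP}

\subsection{A priori estimates}
The following proposition is the core of the paper. We state it on a finite time interval because that form is also needed for uniqueness.

\begin{proposition}\label{prop:apriori}
For every $\eps\in(0,1]$ there exists $\delta_1=\delta_1(\eps,L,d)>0$ with the following property. Let $T>0$, and let $f$ be a classical solution on $[0,T]$ with $\|\nabla f_0\|_\infty\le L$ and
\[
|D_h^2f_0(x)|\le\delta_1|h|\qquad\text{for all }x\text{ and }|h|\le\min\{\ell_{f_0}(x),T^{1/3}\}.
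\]
Then for $0<t\le T$ and $\tau=t^{1/3}$,
\begin{equation}\label{eq:apriori}
\|\nabla f(t)\|_\infty\le L+\eps,\qquad\beta_\tau(f(t))\le\eps,\qquad\|f(t)-\bar f(t)\|_\infty\le\eps\tau .
\end{equation}
\end{proposition}

\begin{proof}
We will choose a large number $K\ge1$ and small numbers $\theta,\vartheta,\alpha,\eta\in(0,1/2]$, in this order. The constants $C,c$ do not depend on them. We then let $\delta_1=\delta(\eta,L,d)$ be given by Proposition \ref{prop:flat}. Define
\[
\mathcal N(t)=\sup_{r\in2^{\mathbb Z}}\frac{\|P_rf(t)\|_\infty}{\tau\,\omega(r/\tau)}
=\max\Big\{\tau^{1/2}\sup_r\frac{\|P_rf(t)\|_\infty}{r^{3/2}},\ \tau^{5/2}\sup_r\frac{\|P_rf(t)\|_\infty}{r^{7/2}}\Big\}.
\]
Since $f\in C([0,T];C^4)$, the function $\mathcal N$ is continuous and tends to zero as $t\to0$. Suppose that
\begin{equation}\label{eq:boot}
\mathcal N(t)\le\alpha,\qquad\|\nabla f(t)\|_\infty\le L+1\qquad\text{for }0<t\le t_0 .
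\end{equation}
We show that \eqref{eq:apriori} then holds on $(0,t_0]$ with $\eps/2$ in place of $\eps$, and that $\mathcal N(t_0)\le\alpha/2$. By continuity, this proves the proposition. Put $\tau_0=t_0^{1/3}$.

\smallskip\noindent\emph{Step 1. Distance to $\bar f$ and slope.}
Let $t\le t_0$. By \eqref{eq:LPbeta},
\begin{equation}\label{eq:s1}
\beta_\tau(f(t))\le C\alpha\le1
\end{equation}
if $\alpha$ is small. So \eqref{eq:capvel} gives $\|\partial_tf+G(f)f\|_\infty\le C\alpha t^{-2/3}$. By Proposition \ref{prop:shadow},
\begin{equation}\label{eq:s2}
\|f(t)-\bar f(t)\|_\infty\le C\alpha\tau .
\end{equation}
Since $\bar f(t)$ is $L$-Lipschitz, we get for every unit vector $e\in\R^d$
\begin{equation}\label{eq:s3}
|\partial_ef(x,t)|\le\frac{|f(x+\tau e,t)-f(x,t)|}{\tau}+\tau\|\nabla^2f(t)\|_\infty\le L+C\alpha .
\end{equation}
If $C\alpha\le\eps/2$, then \eqref{eq:s1}--\eqref{eq:s3} give \eqref{eq:apriori} with $\eps/2$.

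\smallskip\noindent\emph{Step 2. Long wavelengths.}
We use Proposition \ref{prop:flat} for $|h|\le\tau/\eta$ and the Lipschitz bound for larger $h$. This gives
\[
|D_h^2\bar f(x,t)|\le\eta|h|+2L|h|\big(\eta|h|/\tau\big)^{1/2}\le\eta\tau+C\eta^{1/2}|h|^{3/2}\tau^{-1/2}
\]
for all $h$. Take $\eta=\alpha^2(\theta/K)^3$. By \eqref{eq:LPdiff} and \eqref{eq:s2},
\begin{equation}\label{eq:low}
\|P_rf(t)\|_\infty\le C\alpha\tau\Big(1+\Big(\frac{\theta r}{K\tau}\Big)^{3/2}\Big)\qquad\text{for all }r\text{ and }0<t\le t_0 .
\end{equation}
For $r\ge K\tau_0$ it follows that $\|P_rf(t_0)\|_\infty\le CK^{-3/2}\alpha\tau_0\,\omega(r/\tau_0)$. We fix $K$ so that $CK^{-3/2}\le1/2$.

\smallskip\noindent\emph{Step 3. Short wavelengths.}
Let $r\le R:=K\tau_0$ and $t_1=\theta^3t_0$. By \eqref{eq:s1},
\[
\beta_R(f(t))\le\beta:=C(K/\theta)^{5/2}\alpha\qquad\text{for }t_1\le t\le t_0 .
\]
We require $\alpha$ to be so small that $\beta\le\beta_*(\vartheta,L,d)$. By \eqref{eq:RT}, the vector field $-a_f\nabla f$ is bounded, continuous, and Lipschitz in $x$. Let $x(t)$ be its integral curve that ends at an arbitrary point at time $t_0$. Put $a(t)=a_{f(t)}(x(t))$ and $p(t)=\nabla f(x(t),t)$. By \eqref{eq:cap} and \eqref{eq:grav}, the hypothesis of Lemma \ref{lem:duhamel} holds with
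\[
S=\vartheta\beta R(r/R)^{7/2}\le\vartheta\beta\,\tau_0\,\omega(r/\tau_0).
\]
At time $t_1$ we have $\tau=\theta\tau_0$, so \eqref{eq:low} gives $\|P_rf(t_1)\|_\infty\le C\alpha\theta\tau_0$. Since $t_0-t_1\ge\tau_0^3/2$, we also have $e^{-c(t_0-t_1)/r^3}\le C\omega(r/\tau_0)$. Lemma \ref{lem:duhamel} therefore yields
\[
\|P_rf(t_0)\|_\infty\le C\big(\theta+\vartheta(K/\theta)^{5/2}\big)\,\alpha\tau_0\,\omega(r/\tau_0).
\]
We fix $\theta$ so that $C\theta\le1/4$, then $\vartheta$ so that $C\vartheta(K/\theta)^{5/2}\le1/4$, and then $\alpha$ subject to the conditions above. Together with Step 2, this gives $\mathcal N(t_0)\le\alpha/2$.
\end{proof}

We also need the basic energy estimate.

\begin{lemma}\label{lem:energy}
If $f$ is a classical solution on $[t_1,t_2]$ with $\|\nabla f\|_\infty\le L+1$, then
\[
\|f(t_2)\|_{H^1}\le C\|f(t_1)\|_{H^1},\qquad\|f(t_2)-f(t_1)\|_{L^2}\le C(t_2-t_1)^{1/3}\|f(t_1)\|_{H^1}.
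\]
\end{lemma}

\begin{proof}
The energy $\mathcal E=\int_{\mathcal O}(\frac12f^2+\sqrt{1+|\nabla f|^2}-1)\,dx$ is comparable to $\|f\|_{H^1}^2$. With $g=f+H(f)$ we have $\mathcal E'=-(G(f)g,g)\le0$, which gives the first estimate. By \eqref{eq:form} and the Cauchy--Schwarz inequality, $\|\partial_tf\|_{H^{-1/2}}^2\le C(G(f)g,g)$. Hence
\[
\|f(t_2)-f(t_1)\|_{H^{-1/2}}\le C(t_2-t_1)^{1/2}\|f(t_1)\|_{H^1}.
\]
Interpolation with the first estimate gives the second.
\end{proof}

\subsection{Contraction estimates}
The next proposition fixes the number $\eps_0$ in Theorem \ref{thm:B}.

\begin{proposition}\label{prop:contraction}
There exists $\eps_0=\eps_0(L,d)\in(0,1]$ with the following property. Let $f_1,f_2$ be global regular solutions that satisfy \eqref{eq:bounds} with $\eps=\eps_0$, and let $\|f_i\|_{L^\infty(0,\infty;H^1)}\le K_0$. Then
\[
\sup_{0\le t\le T}\|f_1(t)-f_2(t)\|_{L^2}\le C(T,K_0,L,\mathcal O)\,\|f_1(0)-f_2(0)\|_{L^2}^{1/2}.
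\]
\end{proposition}

\begin{proof}
We write $C'$ for constants that may also depend on $K_0$ and $\mathcal O$. The $L^2$ and Lipschitz bounds give $\|f_i(t)\|_\infty\le C'$. Choose $t_*\in(0,1]$ with $C't_*^{1/3}\le1$.

\smallskip\noindent\emph{Step 1. Higher derivatives.}
Let $t>0$. By \eqref{eq:bounds}, $|D_h^2f_i(x,t/4)|\le2\eps_0|h|$ for $|h|\le t^{1/3}$. We require $2\eps_0\le\delta_1(1,L+1,d)$ and apply Proposition \ref{prop:apriori} with initial time $t/4$. It shows that $\beta_R(f_i)\le1$ on $[t/2,t]$ for $R=(\min\{t,t_*\}/4)^{1/3}$. By Lemma \ref{lem:smooth},
\begin{equation}\label{eq:high}
\|\nabla^kf_i(t)\|_\infty\le C_k\min\{t,t_*\}^{(1-k)/3},\qquad k\ge1 .
\end{equation}
The inequality $\|\nabla^kf\|_\infty^2\le C_k\|\nabla^2f\|_\infty\|\nabla^{2k-2}f\|_\infty$ improves this to
\begin{equation}\label{eq:highsmall}
\|\nabla^kf_i(t)\|_\infty\le C_k\eps_0^{1/2}t^{(1-k)/3},\qquad k\ge2,\quad t\le t_* .
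\end{equation}

\smallskip\noindent\emph{Step 2. The difference.}
Put $u=f_1-f_2$ and $g_\theta=\theta f_1+(1-\theta)f_2$. By \eqref{eq:lin},
\[
\partial_tu=\int_0^1\mathcal L_{g_\theta,1}\,u\,d\theta\qquad\text{for }t>0.
\]
Let $C_*\ge1$ be the constant $C$ of Lemma \ref{lem:garding} for $m=0$ and $K=L+8$. For $t\le t_*/(6C_*)$, put $R=(6C_*t)^{1/3}\le1$ and $\tilde g=R^{-1}g_\theta(R\,\cdot,t)$. Then $R^2\|\tilde g\|_\infty\le1$. By \eqref{eq:highsmall}, $\|\nabla^k\tilde g\|_\infty\le1$ for $2\le k\le7$ if $\eps_0=\eps_0(L,d)$ is small enough. Since
\[
(\mathcal L_{g_\theta,1}\,u)(R\,\cdot)=R^{-3}\mathcal L_{\tilde g,R}\big(u(R\,\cdot)\big),
\]
Lemma \ref{lem:garding} gives $(\mathcal L_{g_\theta,1}\,u,u)\le C_*R^{-3}\|u\|_{L^2}^2=\frac1{6t}\|u\|_{L^2}^2$. For larger $t$, \eqref{eq:high} and Lemma \ref{lem:garding} give the bound $C'\|u\|_{L^2}^2$. Therefore
\[
\|u(t)\|_{L^2}\le e^{C't}(t/t_1)^{1/6}\|u(t_1)\|_{L^2}\qquad\text{for }0<t_1\le t .
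\]
On the other hand, Lemma \ref{lem:energy} and continuity in $L^2$ at $t=0$ give $\|u(t)\|_{L^2}\le\|u(0)\|_{L^2}+C't^{1/3}$. So for every $t_1>0$,
\[
\sup_{0\le t\le T}\|u(t)\|_{L^2}\le C(T,K_0,L,\mathcal O)\big(1+t_1^{-1/6}\big)\big(\|u(0)\|_{L^2}+t_1^{1/3}\big).
\]
We conclude by letting $t_1$ decrease to $\|u(0)\|_{L^2}^3$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\eps\le\eps_0$ and $\delta=\frac12\delta_1(\eps,L,d)$.

\smallskip\noindent\emph{Step 1. Smooth data.}
Suppose that $f_0$ belongs to every $H^s$, is $L$-Lipschitz, and is $2\delta$-flat below the capillary length. Fix an integer $s>d/2+5$. Let $f$ be the maximal $H^s$ solution given by Proposition \ref{prop:local}, defined on $[0,T^*)$. If $T^*<\infty$, then $\|f(t)\|_{H^s}\to\infty$ as $t\to T^*$.

By Proposition \ref{prop:apriori}, \eqref{eq:apriori} holds on $(0,T^*)$. By Lemma \ref{lem:energy}, $\|f(t)\|_{H^1}\le C\|f_0\|_{H^1}$, so $f$ is also bounded in $L^\infty$. Fix $t_1\in(0,T^*)$. In the rest of this step, constants may also depend on $s$, $t_1$, $\mathcal O$ and a bound for $\|f_0\|_{H^1}$. Lemma \ref{lem:smooth}, with a small fixed $R$, bounds $f$ in every $C^k$ on $[t_1,T^*)$.

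By translation invariance, each $u=\partial_{x_i}f$ solves $\partial_tu=\mathcal L_{f,1}\,u$. Put $m=s-1$ and $Y=\|\nabla f\|_{H^m}^2$. Since $f\in Z^s(T)$ for $T<T^*$, we may use Lemma \ref{lem:garding} to get
\[
Y'+c\|\nabla f\|_{H^{m+3/2}}^2\le C\qquad\text{on }(t_1,T^*).
\]
Interpolation with the bound for $\|\nabla f\|_{L^2}$ gives $Y'+cY^{1+3/(2m)}\le C$. Hence
\begin{equation}\label{eq:Hs}
\|f(t)\|_{H^s}^2\le C\big(1+(t-t_1)^{-2m/3}\big)\qquad\text{for }t_1<t<T^* .
\end{equation}
Thus $T^*=\infty$. By uniqueness the solution does not depend on $s$, so it is a global regular solution.

\smallskip\noindent\emph{Step 2. General data.}
Let $f_0$ be as in the theorem. By Lemma \ref{lem:mollify}, Step 1 applies to its mollifications $f_0^j$ for large $j$. The solutions $f^j$ satisfy \eqref{eq:apriori}, \eqref{eq:Hs} and $\|f^j(t)\|_{H^1}\le C\|f_0\|_{H^1}$, uniformly in $j$. By Proposition \ref{prop:contraction}, they converge in $C([0,T];L^2)$ for every $T$. By \eqref{eq:Hs} and interpolation, they converge in $C([t_1,T];H^s)$ for all $s$ and $0<t_1<T$. The continuity of the Dirichlet--Neumann operator shows that the limit $f$ is a global regular solution. It satisfies \eqref{eq:bounds} and $\|f(t)\|_{H^1}\le C\|f_0\|_{H^1}$. Uniqueness and (ii) follow from Proposition \ref{prop:contraction}.

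If $f_0\in H^s$ with $s>d/2+1$, then $f_0^j\to f_0$ in $H^s$. By Proposition \ref{prop:local}, $f^j$ converges in $Z^s(T_0)$ for some $T_0>0$. Since $f$ is regular for $t>0$, it belongs to $Z^s(T)$ for all $T$. Uniqueness in this class is part of Proposition \ref{prop:local}. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We return to a general $\sigma$. By the Sobolev embedding theorem, there are $\gamma=\gamma(s,d)\in(0,1)$ and $L=L(K,s,d)\ge1$ such that $\|f_0\|_{C^{1+\gamma}}\le L$. Hence $|D_h^2f_0|\le L|h|^{1+\gamma}$. By \eqref{eq:ell}, $\ell_{f_0}\le C\sigma^b$ for $\sigma\le1$. So \eqref{eq:flat} holds as soon as $\sigma\le1$ and $L(C\sigma^b)^\gamma\le\delta(\eps_0,L,d)$. Theorem \ref{thm:B} now gives the result.
\end{proof}

\subsection{Asymptotic behavior}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The approximations $f^j$ satisfy the last inequality in \eqref{eq:apriori}. For $t>0$ we have $f^j(t)\to f(t)$ uniformly. Also $\bar f^j(t)\to\bar f(t)$ uniformly, by Proposition \ref{prop:obstacle}. This proves the first assertion when $\sigma=1$. The general case follows because the definition of $\bar f$ commutes with \eqref{eq:scaling}.

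On $\R^d$, the Gagliardo--Nirenberg inequality gives
\[
\|\nabla^kf(t)\|_\infty\le C\|f(t)\|_{L^2}^{1-\theta_k}\|\nabla^2f(t)\|_\infty^{\theta_k},\qquad\theta_k=\frac{d+2k}{d+4},\quad k=0,1 .
\]
The right side tends to zero by \eqref{eq:bounds}. On $\T^d$ the mean of $f$ is conserved, because $G(f)$ is symmetric and annihilates constants. Hence $\|f(t)-f_\infty\|_{W^{1,\infty}}\le C\|\nabla^2f(t)\|_\infty\to0$.
\end{proof}

\appendix

\section{Energy estimate for the linearized operator}\label{app}

Write $G=G(f)$, $A=A(\nabla f)$ and $M=M(\nabla f)$. In this appendix, integrals are taken over $\mathcal O\times(-\infty,0)$. For $g\in H^{1/2}$, let $\mathsf Eg$ be the variational solution of \eqref{eq:flatten} with trace $g$. Every extension $W$ of $g$ satisfies $\|\nabla W\|_{L^2}\ge\|g\|_{\dot H^{1/2}}$, with equality for $e^{z|D|}g$. Hence, for any extension $W$ of $g'$ with $\nabla W\in L^2$,
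\begin{equation}\label{eq:form}
(Gg,g')=\int A\nabla\mathsf Eg\cdot\nabla W,\qquad\|g\|_{\dot H^{1/2}}\le\|\nabla\mathsf Eg\|_{L^2}\le C\|g\|_{\dot H^{1/2}},
\end{equation}
where $C$ depends only on $\|\nabla f\|_\infty$. In particular, $G$ is symmetric and maps $H^{1/2}$ to $H^{-1/2}$.

\begin{proof}[Proof of Lemma \ref{lem:garding}]
Constants now depend on $K,m,d$. By \eqref{eq:schauder}, the functions $A,M,V,B$ are bounded in $C^{m+2}$. By density we may assume that $u$ belongs to every $H^k$.

\smallskip\noindent\emph{Step 1. Commutators.}
We claim that for multi-indices with $1\le|\alpha|\le m+1$,
\begin{equation}\label{eq:comm}
\|[\partial_x^\alpha,G]g\|_{H^{-1/2}}\le C\|g\|_{H^{|\alpha|-1/2}} .
\end{equation}
Put $F_\alpha=\partial_x^\alpha(A\nabla\mathsf Eg)-A\nabla\partial_x^\alpha\mathsf Eg$. Tangential differentiation of \eqref{eq:form}, justified by difference quotients, gives
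\[
(\partial_x^\alpha Gg,g')=\int\big(A\nabla\partial_x^\alpha\mathsf Eg+F_\alpha\big)\cdot\nabla W .
\]
First take $W=\partial_x^\alpha\mathsf Eg-\mathsf E\partial_x^\alpha g$, which has zero trace. This gives
\[
\|\nabla\partial_x^\alpha\mathsf Eg\|_{L^2}\le C\big(\|g\|_{H^{|\alpha|+1/2}}+\|F_\alpha\|_{L^2}\big).
\]
By induction on $|\alpha|$, we get $\|F_\alpha\|_{L^2}\le C\|g\|_{H^{|\alpha|-1/2}}$. Next take $W=\mathsf Eg'$. This gives $([\partial_x^\alpha,G]g,g')=\int F_\alpha\cdot\nabla\mathsf Eg'$, and \eqref{eq:comm} follows.

\smallskip\noindent\emph{Step 2. Coercivity.}
We claim that for $\R^d$-valued $g$,
\begin{equation}\label{eq:coercive}
(Gg,Mg)\ge c\|g\|_{H^{1/2}}^2-C\|g\|_{L^2}^2 .
\end{equation}
Let $\mathcal S=\mathcal O\times(-1,0)$ and $\tilde M=\zeta M+(1-\zeta)I$, where $\zeta=(1+z)_+$. The matrix $\tilde M$ is uniformly positive, and it is constant outside $\mathcal S$. Taking $W=\tilde M\mathsf Eg$ in \eqref{eq:form}, we find
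\[
(Gg,Mg)\ge c\|\nabla\mathsf Eg\|_{L^2}^2-C\|\mathsf Eg\|_{L^2(\mathcal S)}^2 .
\]
To bound the last term, let $U$ be the variational solution of $\Div(A\nabla U)=\mathbf 1_{\mathcal S}\mathsf Eg$ with zero trace. Poincar\'e's inequality in $\mathcal S$ and difference quotients give $\|\nabla U\|_{H^1}\le C\|\mathsf Eg\|_{L^2(\mathcal S)}$. Since $\int A\nabla\mathsf Eg\cdot\nabla U=0$, Green's formula and the trace inequality yield
\[
\|\mathsf Eg\|_{L^2(\mathcal S)}^2=\big(g,\,e_{d+1}\cdot A\nabla U|_{z=0}\big)\le C\|g\|_{L^2}\|\mathsf Eg\|_{L^2(\mathcal S)} .
\]
This proves \eqref{eq:coercive}.

\smallskip\noindent\emph{Step 3. Conclusion.}
Let $|\alpha|\le m$ and $w=\partial_x^\alpha u$. By \eqref{eq:lin}, \eqref{eq:comm} and the Leibniz rule,
\[
\big\|\partial_x^\alpha\mathcal L_{f,R}\,u-G\Div(M\nabla w)\big\|_{H^{-1/2}}\le C\|u\|_{H^{m+3/2}} .
\]
By the symmetry of $G$,
\[
(G\Div(M\nabla w),w)=-(M\nabla w,G\nabla w)-(M\nabla w,[\nabla,G]w).
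\]
We apply \eqref{eq:coercive} to the first term on the right and \eqref{eq:comm} to the second. Summing over $\alpha$, we obtain
\[
(\mathcal L_{f,R}\,u,u)_{H^m}\le-c\|u\|_{H^{m+3/2}}^2+C\|u\|_{H^{m+3/2}}\|u\|_{H^{m+1}} .
\]
The lemma follows by interpolating $H^{m+1}$ between $L^2$ and $H^{m+3/2}$ and using Young's inequality.
\end{proof}

\end{document}
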